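\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumerate,longtable,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sym}{sym}
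\DeclareMathOperator{\trdeg}{trdeg}

\title{The Gieseker--Petri theorem with many marked points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Gieseker--Petri theorem with ramification imposed at any number of general points, in characteristic zero, for linear series with $d\le g+r$. This range contains all complete linear series. The resulting Brill--Noether varieties are locally products of Schubert varieties, up to smooth factors. Hence they are normal, they have rational singularities, and their singular loci are determined one marked point at a time. This extends results previously known for at most two points. For arbitrary $g,r,d$, the same description holds outside a subset of $G^r_d(C)$ of codimension at least $g+5$. We also prove that the Petri map with many marked points is injective for every line bundle of a given degree on a general marked curve.
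\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{pointed Brill--Noether variety} parametrizes the linear series on a curve $C$ that have prescribed ramification at marked points $p_1,\dots,p_m$. For instance, if $C$ has genus $g$, then the line bundles of degree $g+2$ that carry a net with a flex at a given point form a translate of the theta divisor. Asking for flexes at $m$ points leads to an intersection of $m$ such translates.

On a general curve, the variety $G^r_d(C)$ of linear series is smooth of dimension
$$\rho=g-(r+1)(g-d+r),$$
by the Gieseker--Petri theorem \cite{gieseker}. Eisenbud and Harris showed that ramification conditions at any number of general points cut out a subscheme of the expected dimension \cite{eh-lls}. Its singularities have been determined for $m\le 2$ \cite{cop}. Chan and Pflueger proposed that the reason for the answer is a versality property of the flags defined by orders of vanishing \cite[Conjecture 6.3]{cp}, and Pflueger proved their conjecture \cite{pflueger}. This article treats arbitrary $m$.

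We work over $\CC$. The statements then hold over every algebraically closed field of characteristic zero. The word ``general'' refers to a dense open subset of $M_{g,m}$, which may depend on $d$.

Let $(L,V)\in G^r_d(C)$. The space $V$ embeds in each of the jet spaces $J_i=H^0(L|_{(d+1)p_i})$, and order of vanishing defines a complete flag in $J_i$. After choosing a Poincar\'e bundle, the $J_i$ form vector bundles on $G^r_d(C)$. Let $\Fr\to G^r_d(C)$ be the bundle of frames of $J_1,\dots,J_m$ that carry these flags to the standard flag. The $m$ images of $V$ define a morphism
\begin{equation}\label{eq:frame}
\Fr\longrightarrow \Gr(r+1,d+1)^m.
\end{equation}
We call the marked points \emph{versal at $(L,V)$} if this morphism is smooth along the fiber over $(L,V)$. Informally, the ramification at the different points can then be deformed independently. Our main theorem, proved at the end of Section~\ref{sec:induction}, is the following.

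\begin{thm}\label{thm:main}
Let $(C,p_1,\dots,p_m)$ be a general $m$-marked curve of genus $g$, where $g$ and $m$ are arbitrary.
\begin{enumerate}
\item If $d\le g+r$, then the marked points are versal at every point of $G^r_d(C)$.
\item For all $r$ and $d$, the locus in $G^r_d(C)$ where they are not versal has dimension at most $\rho-g-5$.
\end{enumerate}
\end{thm}

A locus of negative dimension is understood to be empty, so (1) is the case $\rho\le g$ of (2). By Riemann--Roch, every complete linear series satisfies $d\le g+r$.

Given sequences $0\le a^i_0<\dots<a^i_r\le d$ for $1\le i\le m$, let
$$Y=\{(L,V)\in G^r_d(C):\ \dim V(-a^i_jp_i)\ge r+1-j\text{ for all }i,j\},$$
with its determinantal scheme structure. Let $X_i\subseteq\Gr(r+1,d+1)$ be the Schubert variety defined by the $i$th sequence.

\begin{cor}\label{cor:local}
Let $(C,p_1,\dots,p_m)$ be general, and let $d\le g+r$.
\begin{enumerate}
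\item There are a smooth surjection $Y'\to Y$ and a smooth morphism $Y'\to X_1\times\dots\times X_m$.
\item The scheme $Y$ is normal and Cohen--Macaulay, and it has rational singularities.
\item A point $(L,V)\in Y$ is smooth if and only if $\dim V(-a^i_jp_i)=r+1-j$ whenever $j>0$ and $a^i_j>a^i_{j-1}+1$. In particular, $Y$ is smooth wherever the ramification is exactly as prescribed.
\item The singular locus of $Y$ has codimension at least $3$. Thus $Y$ is smooth if it is a curve or a surface.
\end{enumerate}
\end{cor}

Our second theorem has the form of Petri's original statement.

\begin{thm}\label{thm:petri}
Let $(C,p_1,\dots,p_m)$ be general. For every line bundle $L$ of degree $d$, the multiplication map
$$\sum_{i=1}^m\ \sum_{a\ge0}\ H^0\bigl(L(-ap_i)\bigr)\otimes H^0\bigl(K_C\otimes L^{-1}(ap_i)\bigr)\longrightarrow H^0(K_C)$$
is injective. The sum is taken inside $H^0(L)\otimes H^0(C\setminus\{p_1,\dots,p_m\},K_C\otimes L^{-1})$.
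\end{thm}

\begin{remark}
Pointed Petri maps were studied for one point in \cite{cht}, and for two points in \cite{pflueger,teixidor}. For $m\le2$, the singular locus of $Y$ was found in \cite{cop} with no restriction on $d$. For arbitrary $m$, reducedness of zero-dimensional $Y$ follows from the transversality theorem of Mukhin, Tarasov and Varchenko \cite{mtv}; see the discussion in \cite{osserman}. Corollary~\ref{cor:local}(1) is the analogue, for Brill--Noether varieties, of the product theorems of \cite{kwy} and \cite[\S4]{cp}.
\end{remark}

\begin{remark}
Three flags in a fixed vector space of dimension greater than two are never versal in the sense of \cite{cp}, so the theorem of \cite{pflueger} cannot extend verbatim to three points. Our definition records the position of $V$ relative to each flag, and forgets the positions of the flags relative to one another.
\end{remark}

\subsection*{Method of proof}
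As in \cite{eh-petri,welters,pflueger}, we follow a hypothetical element $A$ of the kernel of a Petri map through a degeneration with elliptic components, and keep track of its order of vanishing at the nodes. With three or more marked points, these orders alone do not give the usual contradiction. We therefore also keep track of the \emph{dimension of the family} in which $A$ moves.

An argument going back to Arbarello and Cornalba \cite{ac} shows that $A$ vanishes twice along the diagonal of $C\times C$. We then split off elliptic curves one at a time, away from the marked points. Each time, either the order of vanishing at the node rises, or the tensor on the remaining curve depends on the moduli of the elliptic curve, so that its family grows. There is one exception, a symmetric tensor, and we show that it is always compensated. After $g$ steps we have a family of tensors on $\PP^1$ that is too large for its order of vanishing.

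\section*{Notation}

\begin{longtable}{rll}
$a(V,p)$, $\wt(V,p)$ & Set of vanishing orders of $V$ at $p$, and its weight & \S\ref{ssec:hooks}\\
$A$ & A tensor, viewed as a rational section on $C\times C$ & \S\ref{ssec:tensors}\\
$\sym(A)$ & Leading term of $A$ along the diagonal & \S\ref{ssec:tensors}\\
$e_p(A)$ & Level of $A$ at $p$ & \S\ref{ssec:tensors}\\
$\sigma,\zeta,F$ & Weierstrass and Kronecker functions & \S\ref{ssec:sigma}\\
$t,w,e,\chi$ & Invariants of a datum & Definition~\ref{def:datum}\\
\end{longtable}

A marked curve is \emph{generic} if it lies over the generic point of the moduli space over $\QQ$. We write $\QQ(\,\cdot\,)$ for the field of moduli of a list of objects, and omit marked points from this notation. A constructible condition defined over $\QQ$ holds for a general curve as soon as it holds for a generic one.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{acgh} for Brill--Noether theory, to \cite{eh-lls} for limit linear series, and to \cite[Chapter 18]{as} for elliptic functions.

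\subsection{Vanishing orders and hooks}\label{ssec:hooks}

For a linear series $(L,V)$ and a point $p$, let $a(V,p)=\{a_0<\dots<a_r\}$ be the set of vanishing orders, and let $\wt(V,p)=\sum(a_j-j)$. A \emph{hook} at $p$ is a pair of integers $(a,b)$ with
$$a\in a(V,p),\qquad b\notin a(V,p),\qquad 0\le b<a.$$
Its \emph{length} is $a-b$. Hooks correspond to the boxes of the partition with parts $a_j-j$, so there are $\wt(V,p)$ of them. We say that $p$ has \emph{type $(2,1)$} if $a(V,p)=\{0,\dots,r-2,r,r+2\}$. In that case the hooks have lengths $1,1,3$.

\begin{lemma}\label{lem:hooks}
If $\wt(V,p)\ge2$ and $p$ is not of type $(2,1)$, then at most half of the hooks at $p$ have any given length.
\end{lemma}

\begin{proof}
Suppose $(a'_1,b'_1),\dots,(a'_h,b'_h)$ are hooks of equal length, listed in increasing order. Then $(a'_i,b'_j)$ is a hook whenever $j\le i$. Hence $h(h+1)/2\le\wt(V,p)$. This gives the claim unless $h=2$ and these three are the only hooks, which is type $(2,1)$.
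\end{proof}

\begin{fact}[{\cite[Theorem 2.3]{eh-cusp}}]\label{fact:eh}
The weights of a $g^r_d$ on $\PP^1$ add up to $(r+1)(d-r)$. The series with given vanishing orders at given distinct points, of total weight $W$, form a set of dimension at most $(r+1)(d-r)-W$.
\end{fact}

\subsection{Tensors}\label{ssec:tensors}

A \emph{tensor} for $L$ is a nonzero sum $A=\sum v_j\otimes\omega_j$, where the $v_j$ are rational sections of $L$ and the $\omega_j$ are rational sections of $K_C\otimes L^{-1}$. We regard it as a rational section $A(x,y)$ on $C\times C$. We say that $A$ has \emph{order} $n$ if it vanishes to order exactly $n-1$ along the diagonal. Its leading term there is a nonzero rational section $\sym(A)$ of $K_C^{n}$. Thus $n\ge2$ means that $\sum v_j\omega_j=0$, and $n\ge3$ means that also $\sum v_j'\omega_j=0$ in local coordinates.

Choose a coordinate and a trivialization of $L$ at a point $p$, and expand
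\begin{equation}\label{eq:expansion}
A=\sum_{a,b}c_{ab}\,x^ay^{-b}\,\frac{dy}{y}.
\end{equation}
The terms with $b\ge0$ form the \emph{polar part} of $A$. The \emph{level} $e=e_p(A)$ is the least value of $a-b$ that occurs. The \emph{leading form} is the finitely supported sequence $c_a=c_{a,a-e}$, taken up to a scalar. The level and leading form do not depend on the choices. Twisting $L$ by a multiple of $p$ preserves the level and shifts the index $a$.

An integer $s$ is a \emph{center} of the leading form if
$$c_{s+i}=c_{s+e-1-i}\quad\text{for all }i.$$
There is at most one center. If $L$ is trivial and $A/dy$ is symmetric in $x$ and $y$, then $0$ is a center.

\begin{lemma}\label{lem:leading}
Let $A$ have order $n$, and level $e$ and leading form $(c_a)$ at $p$.
\begin{enumerate}
\item We have $\sum a^ic_a=0$ for $0\le i\le n-2$. Hence at least $n$ of the $c_a$ are nonzero.
\item We have $\ord_p\sym(A)\ge e-n$.
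\item The rank of $A$ is at least $n$. The rank of its polar part is at least the number of $a\ge e$ with $c_a\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand \eqref{eq:expansion} in powers of $\log(x/y)$. The coefficient of $\log(x/y)^i/i!$ is $\sum a^ic_{ab}y^{a-b}dy/y$. This gives (1) and (2). For (3), let $I$ be any set of indices with $c_a\ne0$. The submatrix of $(c_{ab})$ with rows $I$ and columns $I-e$ is triangular and invertible.
\end{proof}

Now let $(L,V)$ be a linear series, and suppose that all the $v_j$ lie in $V$. We call $A$ \emph{admissible at $p$} if
$$e_p(A)\ge1\qquad\text{and}\qquad \Res_{y=p}A(x,y)v(y)=0\quad\text{for all }v\in V.$$
Choose a basis $v_a=x^a+\cdots$ of $V$, indexed by $a(V,p)$, and write $A=\sum v_a\otimes\omega_a$. Then $e_p(A)=\min(a+1+\ord_p\omega_a)$. So $A$ is admissible exactly when each $\omega_a$ has a pole of order at most $a$ and annihilates $V$ under the residue pairing. The polar parts with these properties form a vector space with coordinates
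$$\Res_p\,y^b\omega_a,\qquad (a,b)\text{ a hook at }p.$$
We call these the \emph{hook coordinates}.

\begin{lemma}\label{lem:poles}
Let $A$ be admissible at $p$, of level $e$. The order of the pole of $\sym(A)$ at $p$ is at most the number $h$ of indices $a\ge e$ with $c_a\neq 0$. This is also the number of hooks of length $e$ with nonzero coordinate. If $A$ has order at least $3$ and $\wt(V,p)\le1$, then $A$ has no pole at $p$.
\end{lemma}

\begin{proof}
At most $e$ of the indices with $c_a\ne0$ satisfy $a<e$. So $n-e\le h$, and Lemma~\ref{lem:leading} gives the first statement. If $c_a\ne0$ and $b=a-e\ge0$, then $\omega_a$ has a pole of order exactly $b+1$. The residue condition forces $b\notin a(V,p)$, so $(a,b)$ is a hook, and its coordinate is $c_a$.

If $\wt(V,p)=1$, the only hook has length $1$. Were its coordinate nonzero, we would have $e=h=1$ and so $n\le2$.
\end{proof}

\subsection{Elliptic functions}\label{ssec:sigma}

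Let $\sigma$ be the Weierstrass function of a lattice with invariants $g_2,g_3$. Set $\zeta=\sigma'/\sigma$ and
$$F(x,\xi)=\frac{\sigma(x+\xi)}{\sigma(x)\sigma(\xi)}=\frac1x+\zeta(\xi)+\frac{\sigma''(\xi)}{2\sigma(\xi)}\,x+O(x^2).$$

\begin{fact}\label{fact:sigma}
The following classical identities hold.
\begin{enumerate}
\item (Fay's identity \cite{fay})
$$F(x,\xi)F(y,\eta)=F(x-y,\xi)F(y,\xi+\eta)+F(y-x,\eta)F(x,\xi+\eta).$$
\item (Weierstrass's equations)
$$x\sigma'-\sigma=(4g_2\partial_{g_2}+6g_3\partial_{g_3})\sigma,\qquad
\sigma''+\tfrac1{12}g_2x^2\sigma=(12g_3\partial_{g_2}+\tfrac23g_2^2\partial_{g_3})\sigma.$$
The two vector fields are independent where $g_2^3\ne27g_3^2$.
\item The function $\sigma$ is entire in $(x,g_2,g_3)$. Put $\kappa_2=g_2/20$ and $\kappa_3=g_3/28$. Up to terms of degree at least three in $(\kappa_2,\kappa_3)$,
$$-\log\frac{\sigma(x)}x=\frac{\kappa_2x^4}{12}+\frac{\kappa_3x^6}{30}+\frac{\kappa_2^2x^8}{168}+\frac{\kappa_2\kappa_3x^{10}}{330}+\frac{\kappa_3^2x^{12}}{1716}.$$
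\end{enumerate}
\end{fact}

\begin{fact}\label{fact:mw}
Let $(E,0,\alpha)$ be the universal twice-marked curve of genus one over $\CC(M_{1,2})$. Every rational point of $E$ is a multiple of $\alpha$.
\end{fact}

\begin{proof}
For fixed very general $E$, such a point gives a morphism $E\to E$ that commutes with $-1$. It has the form $\alpha\mapsto n\alpha+z_0$ with $2z_0=0$. Monodromy permutes the points of order two transitively, so $z_0=0$.
\end{proof}

\section{Versality and Petri tensors}\label{sec:versality}

\begin{defn}
A \emph{Petri tensor} for $(L,V)$ is a nonzero element of
$$V\otimes H^0(C\setminus\{p_1,\dots,p_m\},K_C\otimes L^{-1})$$
that has order at least $2$ and is admissible at every $p_i$.
\end{defn}

\begin{prop}\label{prop:criterion}
If $(L,V)$ is a smooth point of $G^r_d(C)$ and has no Petri tensor, then the marked points are versal at $(L,V)$.
\end{prop}

\begin{proof}
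Let $N_i$ be the normal space at $V$ to the Schubert cell of $\Gr(r+1,J_i)$ that contains $V$. It is the quotient of $\Hom(V,J_i)$ by the maps that send each $v_a$ into $V+x^aJ_i$. The residue pairing therefore identifies $N_i^\vee$ with the space of admissible polar parts at $p_i$. Changes of frame account for the directions tangent to the cells. So it suffices to show that $T_{(L,V)}G^r_d(C)\to\bigoplus N_i$ is surjective.

Let $Z$ be a reduced divisor of large degree, disjoint from the $p_i$. Consider the linear map
\begin{align*}
\Theta\colon H^0(\cO(Z)|_Z)\oplus\Hom\bigl(V,H^0(L(Z))\bigr)&\longrightarrow\Hom\bigl(V,H^0(L(Z)|_Z)\bigr)\oplus\bigoplus N_i,\\
(f,\varphi)&\longmapsto\bigl(v\mapsto\varphi(v)|_Z-fv,\ \text{the classes of }\varphi\bigr).
\end{align*}
If the first component of $\Theta(f,\varphi)$ vanishes, then the $v+\epsilon\varphi(v)$ are sections of the first-order deformation of $L$ defined by $f$. The image in $\bigoplus N_i$ of this tangent vector is the second component. So it suffices to show that $\Theta$ is surjective.

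Suppose a nonzero functional annihilates the image of $\Theta$. It consists of an element of $V\otimes H^0(K_C\otimes L^{-1}|_Z)$ and an admissible polar part at each $p_i$. Since it annihilates every $\Theta(0,\varphi)$, Serre duality gives a tensor $A$ with these values on $Z$, these polar parts, and no other poles. The restriction of $A$ to the diagonal is a holomorphic differential, because all levels are positive. Since the functional annihilates every $\Theta(f,0)$, this differential vanishes on $Z$, so it is zero. Thus $A$ is a Petri tensor.
\end{proof}

The next statement is the pointed form of an observation of Arbarello and Cornalba \cite{ac}.

\begin{prop}\label{prop:order3}
On a generic marked curve with $m\ge3$, every Petri tensor has order at least $3$.
\end{prop}

\begin{proof}
Every first-order deformation of a generic marked curve is obtained by base change along $1+\epsilon\partial\colon\CC\to\CC[\epsilon]$, for some derivation $\partial$ of $\CC$. Indeed, tangent vectors to $M_{g,m}$ at the generic point are derivations of its function field, and these extend to $\CC$. The same base change deforms $(L,V)$ and preserves its vanishing orders at the $p_i$.

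Fix an unmarked point $o$, with local coordinate $x$. Take the deformation that is trivial on $C\setminus\{o\}$ and is glued by the vector field $x^{-1}d/dx$. Trivialize the deformation of $L$ on the affine curve $C\setminus\{o\}$. The deformed sections are $v+\epsilon\varphi(v)$, where $\varphi$ is linear and $\varphi(v)$ is regular away from $o$. Up to a choice of sign, there is a Laurent series $f$ such that
$$\varphi(v)-x^{-1}v'-fv\quad\text{is regular at }o\text{ for all }v\in V.$$

Let $A=\sum v_j\otimes\omega_j$ be a Petri tensor. The class of $\varphi$ in each $N_i$ is zero, so $\sum\varphi(v_j)\omega_j$ has no residue at any $p_i$. Hence its residue at $o$ vanishes. Since $\sum v_j\omega_j=0$, this residue is the value of $\sum v_j'\omega_j$ at $o$. The point $o$ was arbitrary.
\end{proof}

\section{Specialization of tensors}\label{sec:specialization}

Our induction uses one additional marked point $q$, at which admissibility is not required.

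\begin{defn}\label{def:datum}
A \emph{datum of genus $g$} is a tuple $X=(C,p_1,\dots,p_m,q,L,V,A)$ with $m\ge2$, such that:
\begin{enumerate}
\item $(C,p_1,\dots,p_m,q)$ is a generic marked curve of genus $g$, and $(L,V)$ is a $g^r_d$ on $C$;
\item $A\in V\otimes H^0(C\setminus\{p_1,\dots,p_m,q\},K_C\otimes L^{-1})$ is a tensor of order at least $3$, taken up to a scalar, that is admissible at every $p_i$.
\end{enumerate}
Set
$$t(X)=\trdeg_{\QQ(C)}\QQ(X),\qquad w(X)=\wt(V,q),\qquad e(X)=e_q(A).$$
Set $\chi(X)=1$ if the leading form of $A$ at $q$ has a center that does not belong to $a(V,q)$. Otherwise set $\chi(X)=0$.
\end{defn}

Thus $t(X)$ is the dimension of the family, on the fixed marked curve, of which $(L,V,A)$ is a generic member.

We will degenerate $C$ to a union $C'\cup E$ with one node $q'$, in one of two ways:
\begin{enumerate}[(a)]
\item $g\ge1$, and $E$ has genus one and carries the marked point $q$;
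\item $g=0$, and $E$ is rational and carries the marked points $q$ and $p_m$.
\end{enumerate}
All other marked points lie on $C'$. Parts (2)--(4) below are in the style of \cite{eh-petri} and \cite[\S2]{pflueger}. Part (1) says that the limit can be chosen so that the whole family remains visible on $C'$.

\begin{prop}\label{prop:specialize}
Let $X$ be a datum with $m\ge3$. There are a generic curve $C'\cup E$ of the relevant type, and triples $(L',V',A')$ on $C'$ and $(L_E,V_E,A_E)$ on $E$, each consisting of a $g^r_d$ and a tensor for it, with the following properties.
\begin{enumerate}
\item With $q'$ in the role of $q$, the objects on $C'$ form a datum $X'$, and
$$\trdeg_{\QQ(C',E)}\QQ(X',E)\ge t(X).$$
\item The tensor $A_E$ has order at least $3$, and has poles only at $q'$ and the marked points. At the marked points of $E$, vanishing orders and levels are at least those of $X$. If $e_q(A_E)=e(X)$, then a center for $A$ at $q$ is a center for $A_E$. In case (b), $A_E$ is admissible at $p_m$, and the rank of its polar part there is at most that of $A$.
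\item The vanishing orders $a'_j$ of $V'$ and $b_j$ of $V_E$ at $q'$ satisfy $a'_j+b_{r-j}\ge d$.
\item We have $e_{q'}(A')+e_{q'}(A_E)\ge0$. If equality holds, then the two leading forms at $q'$ correspond under $a\mapsto d-a$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cO$ be the local ring of $\overline M_{g,m+1}$ over $\QQ$ at the generic point of the boundary divisor, and let $\cC$ be the universal curve over $\cO$. The surjections
$$H^1(\cO_\cC((N-1)p_1))\to H^1(\cO_\cC(Np_1))$$
of finitely generated $\cO$-modules are isomorphisms for large $N$. Hence some section of $\cO_\cC(Np_1)$ generates that sheaf along $p_1$. It defines a morphism $\pi\colon\cC\to\PP^1_\cO$ that contracts $E$ to a point and is finite and flat over the complement of that point.

Fix a basis $v_0,\dots,v_r$ of $V$. Allow poles along a fixed large divisor supported at the marked points, and take the divisor of zeros on $C^{r+3}$ of
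$$\det\bigl(v_i(x_j)\bigr)\,A(x,y).$$
This divisor determines $(L,V,A)$. Its pushforward to $(\PP^1)^{r+3}$ under $\pi$ therefore determines $(L,V,A)$ up to finitely many choices. The pushforward is a point $f$ of a projective space $\PP$ of multihomogeneous forms, and $f$ has transcendence degree $t(X)$ over $\QQ(C)$.

The closure of $f$ in $\PP_\cO$ is flat and projective over $\cO$, so its special fiber has pure dimension $t(X)$. Let $\bar f$ be a generic point of that fiber. Let $K$ be a finite extension of $\QQ(C,f)$ over which $X$ is defined, and choose a discrete valuation ring $R$ of $K$ that dominates the local ring of the closure at $\bar f$. Embed the residue field of $R$ in $\CC$.

Since the special fiber has compact type, $L$ extends over $\cC_R$ to a bundle $\cL'$ of degree $d$ on $C'$ and degree $0$ on $E$. Put $\cL_E=\cL'(-dE)$, where $E$ is pulled back from $\cC$. These two extensions give the aspects $(L',V')$ and $(L_E,V_E)$ of a limit linear series, and (3) is the usual compatibility \cite{eh-lls}.

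Write $A=\sum v_j\otimes\omega_j$ in a basis of $V$ that reduces to a basis of $V'$. Scale $A$ so that the $\omega_j$ are regular at the generic point of $C'$ and do not all vanish there. Let $A'$ be the reduction, and define $A_E$ in the same way. Vanishing along the diagonal, admissibility, lower bounds on levels and upper bounds on ranks are closed conditions. If a level does not jump, the new leading form is the reduction of the old one. This proves (2), and shows that $X'$ is a datum.

Norms under finite flat maps commute with reduction. So away from the divisors where some coordinate equals $\pi(E)$, the divisor $\bar f$ is the pushforward of the divisor attached to $(L',V',A')$. Hence $\bar f$ is algebraic over $\QQ(X',E)$, which proves (1).

It remains to prove (4). Formally at the node, $\cC_R$ has an equation $xx'=\varpi$ with $\varpi$ in the maximal ideal of $R$, where $x$ and $x'$ restrict to coordinates on $C'$ and $E$. In the trivializations of $\cL'$ and $\cL_E$, the tensor $A$ has the two-sided expansions
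$$\sum c_{ab}\,x^ay^{-b}\,\frac{dy}y\qquad\text{and}\qquad-\sum c_{ab}\,\varpi^{a-b}\,x'^{\,d-a}y'^{\,b-d}\,\frac{dy'}{y'}.$$
The terms that survive in $A'$ are those for which $c_{ab}$ has least valuation. The terms that survive in $A_E$ are those for which $c_{ab}\varpi^{a-b}$ has least valuation. Therefore the value of $a-b$ on any term of the first kind is at least its value on any term of the second kind. This is the inequality in (4). If equality holds, then the terms with this common value of $a-b$ that survive on the two sides are the same, and the leading forms correspond.
\end{proof}

\section{Tensors on twice-marked elliptic curves}\label{sec:elliptic}

Throughout this section, $(E,q,q')$ is a generic twice-marked curve of genus one, and $L$ is a line bundle of degree $d$. We call $L$ \emph{$s$-special} if $L\cong\cO(sq+(d-s)q')$. This holds for at most one integer $s$. We prove the following.

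\begin{prop}\label{prop:elliptic}
Let $A$ be a tensor for $L$ of order at least $3$, with poles only at $q$ and $q'$. Then $e_q(A)+e_{q'}(A)\le0$.

Suppose that equality holds and that $e_q(A)\ge3$. Let $c$ be the leading form at $q'$, and put
$$\gamma=2-\trdeg_{\QQ(c)}\QQ(c,E).$$
\begin{enumerate}
\item If $\gamma=0$, then $L$ is $s$-special for some $s$, and the leading forms at $q$ and $q'$ have centers $s$ and $d-s$.
\item If $L$ is $s$-special and the leading form at $q$ has a center different from $s$, then $\gamma=2$.
\end{enumerate}
\end{prop}

The number $\gamma$ counts the moduli of $(E,q,q')$ that can be recovered from $c$.

\begin{example}
Let $q'$ be the origin. The tensor $(\wp(x)-\wp(y))^2\,dy$ has levels $3$ at $q$ and $-3$ at $q'$, and its leading forms do not depend on the curve. So case (1) does occur.
\end{example}

\subsection{A critical point equation}

Write $E=\CC/\Lambda$, with $q'=0$ and $q=\alpha$. Twist $L$ by $-sq-(d-s)q'$, with $s$ arbitrary if $L$ is not special. The result has degree zero, and its rational sections are the meromorphic functions with the same multipliers as $F(x,z)$, for some $z$. We take $z=0$ in the special case. Otherwise $z\notin\ZZ\alpha+\Lambda$. Put
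$$S(x)=\frac{\sigma(x-\alpha)}{\sigma(x)},\qquad \ell=\frac{S'}{S},\qquad\phi_u(x;z)=S(x)^uF(x,z+u\alpha).$$

If $L$ is not special, then $\phi_u$ has orders $(u,-u-1)$ at $(q,q')$. By Riemann--Roch, the $\phi_u$ with $u\in\ZZ$ are a basis of the sections on $E\setminus\{q,q'\}$. For $z=0$ there are two changes. The function $\phi_{-1}$ is constant, with orders $(0,0)$. The function $\phi_0$ is undefined, and is replaced by $\ell$, with orders $(-1,-1)$.

In either case the basis elements have distinct orders at $q$, and distinct orders at $q'$. Expand $A/dy$ in products of basis elements. The level at either point is then one more than the least total order of a product that occurs.

Suppose $e_q(A)+e_{q'}(A)>0$. Then in each product that occurs, the four orders add up to at least $-1$, so one factor is constant. Hence $A$ has rank at most $2$, contrary to Lemma~\ref{lem:leading}. This proves the first assertion of Proposition~\ref{prop:elliptic}.

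Now suppose that $e_q(A)=e$ and $e_{q'}(A)=-e$, with $|e|\ge3$. We allow $e<0$ for the moment so that we may later exchange $q$ and $q'$. Put $M=e-1$ and $H(x)=\phi_M(x;0)$. Listing the possible products gives
\begin{equation}\label{eq:shape}
A/dy=\sum_uc_u\,\phi_u(x;z)\,\phi_{M-u}(y;-z)+b_1H(y)+b_2H(x).
\end{equation}
If $L$ is not special, then $b_1=b_2=0$. If $L$ is special, then $u=0$ and $u=M$ are omitted, and we set $c_0=c_M=0$. The sequence $(c_u)$ is the leading form at $q'$, indexed by $a=-u-1$.

Put $\delta_j=c_j-c_{j+M}$ and $\xi_j=z+j\alpha$. In the special case $\delta_0=0$, and we omit $j=0$ from all sums. Lemma~\ref{lem:leading} gives $\sum c_u=\sum uc_u=0$, and therefore
\begin{equation}\label{eq:moments}
\sum\delta_j=\sum j\delta_j=\sum j^2\delta_j=0.
\end{equation}

\begin{lemma}\label{lem:critical}
With $c$ held fixed, the partial derivatives of
$$\Psi=\sum_j\delta_j\log\sigma(z+j\alpha)$$
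with respect to $\alpha$, $g_2$ and $g_3$ vanish at the given curve. If $L$ is not special, then so does the derivative with respect to $z$.
\end{lemma}

\begin{proof}
Put $\epsilon=x-y$ and $\varrho=S(x)/S(y)=1+\ell(y)\epsilon+O(\epsilon^2)$. Fay's identity turns \eqref{eq:shape} into
$$H(y)\Bigl[\sum_j\delta_j\varrho^jF(\epsilon,\xi_j)+b_1+b_2\Bigr]+\bigl(H(x)-H(y)\bigr)\Bigl[b_2-\sum_uc_u\varrho^{u-M}F(\epsilon,\xi_{u-M})\Bigr].$$
The second bracket is a constant plus $O(\epsilon)$, since $\sum c_u=\sum uc_u=0$. By \eqref{eq:moments}, the first bracket is
$$\sum\delta_j\zeta(\xi_j)+b_1+b_2+\epsilon\Bigl(\ell(y)\sum j\delta_j\zeta(\xi_j)+\frac12\sum\delta_j\frac{\sigma''}{\sigma}(\xi_j)\Bigr)+O(\epsilon^2).$$
The whole expression is $O(\epsilon^2)$. The functions $1$, $\ell$ and $H'/H$ are linearly independent, because $\ell$ is nonconstant and only $H'/H$ has a pole at $-M\alpha$. We obtain
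$$\sum\delta_j\zeta(\xi_j)=-b_1-b_2,\qquad\sum j\delta_j\zeta(\xi_j)=0,\qquad\sum\delta_j\frac{\sigma''}{\sigma}(\xi_j)=0.$$
The first two equations give the statements about $z$ and $\alpha$. In both cases they also give $\sum\delta_j\xi_j\zeta(\xi_j)=0$. Now apply Fact~\ref{fact:sigma}(2) and \eqref{eq:moments}.
\end{proof}

\subsection{Leading forms that do not depend on the curve}

\begin{proof}[Proof of Proposition~\ref{prop:elliptic}(1)]
Here $(E,q,q')$ is generic over $\QQ(c)$. Applying automorphisms of $\CC$ over $\QQ(c)$, we obtain a tensor \eqref{eq:shape} with the same $c$ on every very general twice-marked curve. These tensors are all special or all nonspecial.

Take $\Lambda=\ZZ+\ZZ\tau$. Put $Q=e^{2\pi i\tau}$, $\lambda=e^{2\pi i\alpha}$ and $Z=e^{2\pi iz}$, and choose $z$ so that $|Q|^{1/2}\le|Z|\le|Q|^{-1/2}$. Write $c(\lambda)=\sum c_u\lambda^u$, and let
$$\delta(\lambda)=\sum\delta_j\lambda^j=(1-\lambda^{-M})c(\lambda).$$
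For fixed $\lambda$ and small $Q$, the product formula for $\sigma$ and \eqref{eq:moments} give, up to a constant,
$$\Psi=\sum_j\delta_j\log\sin\pi(z+j\alpha)-\sum_{l\ge1}\frac{Q^l}{l(1-Q^l)}\bigl(Z^l\delta(\lambda^l)+Z^{-l}\delta(\lambda^{-l})\bigr).$$
By Lemma~\ref{lem:critical},
\begin{equation}\label{eq:nome}
0=-\partial_Q\Psi=Z\delta(\lambda)+Z^{-1}\delta(\lambda^{-1})+O\bigl(|Q|(|Z|^2+|Z|^{-2})\bigr).
\end{equation}

Suppose that $L$ is not special, and fix a very general $\alpha$ close to $0$. By Rouch\'e's theorem, \eqref{eq:nome} has exactly two solutions $Z$ in our annulus when $Q$ is small. As $Q\to0$, they tend to the square roots of $-\delta(\lambda^{-1})/\delta(\lambda)$. Let $n$ be the order of vanishing of $\delta$ at $\lambda=1$. The two solutions are then close to $z=0$ and $z=1/2$ if $n$ is odd, and close to $z=\pm1/4$ if $n$ is even.

We must also have $\partial_z\Psi=0$. For $z$ away from the integers,
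$$\lim_{Q\to0}\partial_z\Psi=\pi\sum\delta_j\cot\pi(z+j\alpha)=C_0\,\alpha^n\bigl(\cot^{(n)}(\pi z)+O(\alpha)\bigr),\qquad C_0\ne0.$$
Now $(-1)^n\cot^{(n)}$ is a polynomial in $\cot$ with nonnegative coefficients. It is even or odd, and its constant term is positive when $n$ is odd. So $\cot^{(n)}(\pm\pi/4)\ne0$, and $\cot^{(n)}(\pi/2)\ne0$ for odd $n$. At most one of the two solutions remains.

Thus, on a suitable very general curve, $c$ determines the nonspecial point $z\in E$ uniquely. It follows that $z$ is rational over $\QQ(c,E)$. By Fact~\ref{fact:mw} it is a multiple of $\alpha$, a contradiction.

So $L$ is special and $Z=1$. Letting $Q\to0$ in \eqref{eq:nome} gives $\delta(\lambda)+\delta(\lambda^{-1})=0$, which is equivalent to $c_u=c_{M-u}$ for all $u$. If the antisymmetric part of $A/dy$ were nonzero, it would have order at least $3$, level at least $e$ at $q$, and level greater than $-e$ at $q'$. We have seen that this is impossible. Hence $A/dy$ is symmetric, and both leading forms have center $0$. Undoing the twist gives the centers $s$ and $d-s$.
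\end{proof}

\subsection{Leading forms with a displaced center}

\begin{proof}[Proof of Proposition~\ref{prop:elliptic}(2)]
We have $z=0$. Rescale $\Lambda$ so that $\alpha=1$, and use $(\kappa_2,\kappa_3)$ as local coordinates on $M_{1,2}$. The functions we consider are rational on $M_{1,2}$ and defined over $\QQ$, and they extend holomorphically to $\kappa=0$. So we may prove that they are nonzero, or algebraically independent, by computing at $\kappa=0$.

\emph{Step 1: the two leading forms.} Put
$$\beta=M/2\ge1,\qquad\beta'=\beta+1,\qquad\varepsilon=\beta'^2-\beta^2=2\beta+1.$$
Index the terms of \eqref{eq:shape} by $k=u-\beta$. Let $c_k$ and $c'_k$ be the leading forms at $q'$ and $q$. Reading off leading coefficients in \eqref{eq:shape} gives $c_{\pm\beta}=0=c'_{\pm\beta'}$ and, after scaling,
$$c'_k=\theta_kc_k\quad(k\ne\pm\beta),\qquad\text{where}\quad\theta_k=\frac{\sigma(k+\beta')\,\sigma(k-\beta')}{\sigma(k+\beta)\,\sigma(k-\beta)}.$$
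Apply Lemma~\ref{lem:critical} as stated, and again with $q$ and $q'$ exchanged. It shows that our curve is a critical point of both
$$\Psi=\sum_kc_k\log\frac{\sigma(k+\beta)}{\sigma(k-\beta)}\qquad\text{and}\qquad\Psi'=\sum_kc'_k\log\frac{\sigma(k+\beta')}{\sigma(k-\beta')}.$$
These are algebraic conditions defined over $\QQ$. Indeed, by \eqref{eq:moments} we may replace each $\sigma(j)$ by the division polynomial $\sigma(j)/\sigma(1)^{j^2}$. The same replacement shows that the ratios of the $\theta_k$ are rational functions over $\QQ$.

By hypothesis, $c'$ is invariant under $k\mapsto\bar k=2\mu-k$ for some nonzero integer $\mu$. Call an orbit $\{k,\bar k\}$ in the support of $c'$ \emph{ordinary} if $k\ne\bar k$ and neither element is $\pm\beta$. For an ordinary orbit, $\theta_k/\theta_{\bar k}=c_{\bar k}/c_k$ belongs to $\QQ(c)$. Fact~\ref{fact:sigma}(3) gives, at $\kappa=0$,
\begin{equation}\label{eq:dtheta}
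d\log(\theta_k/\theta_{\bar k})=-\varepsilon(k^2-\bar k^2)(d\kappa_2+T\,d\kappa_3),\qquad T=k^2+\bar k^2+\beta^2+\beta'^2.
\end{equation}
Here $k^2\ne\bar k^2$ because $\mu\ne0$, and different orbits have different values of $T$. So two ordinary orbits give two algebraically independent elements of $\QQ(c)\cap\QQ(E)$, and then $\gamma=2$. We may therefore assume that there is at most one ordinary orbit.

\emph{Step 2: the remaining case has seven terms.} Regard
$$\sum c'_k=0,\qquad\partial_{\kappa_2}\Psi'=0,\qquad\partial_{\kappa_3}\Psi'=0$$
as linear equations with one unknown for each orbit in the support. By symmetry, the first implies $\sum kc'_k=0$. At $\kappa=0$, the other two then read $\sum k^3c'_k=\sum k^5c'_k=0$. As $\mu\ne0$, the system at $\kappa=0$ is equivalent to
$$\sum(k-\mu)^{2i}c'_k=0,\qquad i=0,1,2.$$
This is a Vandermonde system. So any three columns are independent at $\kappa=0$, and hence on the generic curve. The support must therefore contain at least four orbits. At most one is ordinary, so there are exactly four:
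$$\{\beta,\,2\mu-\beta\},\qquad\{-\beta,\,2\mu+\beta\},\qquad\{\mu+\nu,\,\mu-\nu\},\qquad\{\mu\}.$$

The three equations now determine $c'$, up to a scalar, as a rational function on $M_{1,2}$ that is holomorphic at $\kappa=0$. Its value there is the sixth divided difference on these seven points. The same rationality and holomorphy hold for $c$, which is determined by $c_k=c'_k/\theta_k$ for $k\ne\pm\beta,\pm\beta'$ and by $\sum c_k=\sum kc_k=0$. At $\kappa=0$ we have $\theta_k=(k^2-\beta'^2)/(k^2-\beta^2)$. So at that point
\begin{equation}\label{eq:divdiff}
c_k=\prod_{k'\in I\setminus\{k\}}(k-k')^{-1},\qquad k\in I=\{\pm\beta',\ 2\mu\pm\beta,\ \mu\pm\nu,\ \mu\}.
\end{equation}
To prove $\gamma=2$, it suffices to show that the map $\kappa\mapsto[c]\in\PP^6$ is an immersion at $\kappa=0$.

\emph{Step 3: the differential at $\kappa=0$.} Suppose a nonzero tangent vector is killed by this map. By \eqref{eq:dtheta}, it is proportional to $(-T,1)$, where $T=2\mu^2+2\nu^2+\beta^2+\beta'^2$. The equations $\partial_{\kappa_2}\Psi=\partial_{\kappa_3}\Psi=0$ hold identically when $c=c(\kappa)$. Differentiating them, we see that $(-T,1)$ lies in the kernel of the Hessian of $\Psi$, with $c$ fixed as in \eqref{eq:divdiff}.

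By Fact~\ref{fact:sigma}(3), this Hessian is a nonzero multiple of
$$\begin{pmatrix}N_8/84&N_{10}/330\\N_{10}/330&N_{12}/858\end{pmatrix},\qquad N_j=\sum_kc_k\frac{(k+\beta)^j-(k-\beta)^j}{2\beta}.$$
We have $\sum c_kk^i=h_{i-6}$, where $h_i$ is the complete symmetric function of $I$. Hence
$$N_8=8h_1,\qquad N_{10}=10h_3+120\beta^2h_1,\qquad N_{12}=12h_5+220\beta^2h_3+792\beta^4h_1.$$
Expanding $\prod_{k\in I}(1-kx)^{-1}$ gives $h_1=7\mu$ and
\begin{align*}
h_3/\mu&=102\mu^2+7\beta'^2+11\beta^2+9\nu^2,\\
h_5/\mu&=825\mu^4+\mu^2(102\beta'^2+338\beta^2+187\nu^2)\\
&\qquad+7\beta'^4+15\beta^4+11\nu^4+11\beta^2\beta'^2+9\beta'^2\nu^2+13\beta^2\nu^2.
\end{align*}
The kernel condition is $N_{10}=220T\mu$ and $N_{12}=572T^2\mu$. The first equation says
$$35\nu^2=58(\mu^2+\beta^2)-15\varepsilon.$$
Using it to eliminate $\nu$ from the second, and writing $\beta'^2=\beta^2+\varepsilon$, we obtain
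$$768(\mu^2+\beta^2)^2+7875(\mu^2-\beta^2)^2+2445\,\varepsilon\mu^2=5\,\varepsilon\beta^2+200\,\varepsilon^2.$$
Since $\mu^2\ge1$, the left side exceeds $768\beta^4+1536\beta^2$. Since $\varepsilon\le3\beta$, the right side is at most $15\beta^3+1800\beta^2$. This is impossible for $\beta\ge1$.
\end{proof}

\section{Induction on the genus}\label{sec:induction}

\subsection{Lowering the genus}

For a datum $X$, put
$$\Phi(X)=t(X)+w(X)+2e(X)+\chi(X).$$
We write $t,w,e,\chi$ for the invariants of $X$, and $t',w',e',\chi'$ for those of $X'$.

\begin{prop}\label{prop:step}
Let $X$ be a datum of genus $g\ge1$ with $m\ge3$ and $e\ge3$. There is a datum $X'$ of genus $g-1$, with the same $m,r,d$, such that $e'\ge e$ and
$$\Phi(X')\ge\Phi(X)+r+1.$$
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:specialize} in case (a). Then $t'\ge t$, and Proposition~\ref{prop:elliptic} gives
\begin{equation}\label{eq:levels}
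e'\ge-e_{q'}(A_E)\ge e_q(A_E)\ge e.
\end{equation}

Let $a_j$ and $a'_j$ be the vanishing orders of $V$ at $q$ and of $V'$ at $q'$. By a dimension count, $V_E$ contains a nonzero section vanishing to order at least $a_j$ at $q$ and at least $d-a'_j$ at $q'$. So $a'_j\ge a_j$, and equality forces $L_E$ to be $a_j$-special. This has two consequences.
\begin{enumerate}[(i)]
\item We have $w'\ge w+r$. If equality holds, then $L_E$ is $s$-special for some $s\in a(V,q)$, and $s+1\notin a(V',q')$.
\item If $L_E$ is $s$-special with $s\notin a(V,q)$, then $w'\ge w+r+1$. If equality holds, then again $s+1\notin a(V',q')$.
\end{enumerate}

If $e'>e$, then $\Phi$ rises by at least $r+2-1$. So assume $e'=e$. Equality then holds throughout \eqref{eq:levels}, and the leading form $c$ of $A_E$ at $q'$ is determined by $X'$. With $\gamma$ as in Proposition~\ref{prop:elliptic},
$$t+2\le\trdeg_{\QQ(C')}\QQ(X',E)\le t'+(2-\gamma).$$
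Thus $t'\ge t+\gamma$. If $\gamma=2$, then $\Phi$ again rises by at least $r+2-1$.

Suppose $\gamma=1$. The desired inequality can fail only if $w'=w+r$ and $\chi=1$. By (i), $L_E$ is then $s$-special with $s\in a(V,q)$. The leading form of $A_E$ at $q$ has a center outside $a(V,q)$, which therefore differs from $s$. This contradicts Proposition~\ref{prop:elliptic}(2).

Suppose finally that $\gamma=0$. By Proposition~\ref{prop:elliptic}(1), $L_E$ is $s$-special, and the leading forms of $A_E$ have centers $s$ at $q$ and $d-s$ at $q'$. Under $a\mapsto d-a$, a form of level $-e$ with center $d-s$ becomes a form of level $e$ with center $s+1$. So $s+1$ is the center for $A'$ at $q'$. There are two cases.

If $s\in a(V,q)$, then $\chi=0$, since the only possible center for $A$ is $s$. By (i), either $w'\ge w+r+1$, or $w'=w+r$ and $\chi'=1$.

If $s\notin a(V,q)$, then by (ii), either $w'\ge w+r+2$, or $w'=w+r+1$ and $\chi'=1$.

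In each case $\Phi$ rises by at least $r+1$.
\end{proof}

\subsection{Points of type $(2,1)$}

In genus zero we will bound the level by counting hooks. The exception in Lemma~\ref{lem:hooks} must be removed first.

\begin{lemma}\label{lem:threepoint}
Let $V$ be a $g^r_d$ on $\PP^1$ that is ramified only at $0,1,\infty$ and has type $(2,1)$ at $1$. Let $A$ be a tensor for $V$ with poles only at these points. Suppose that $A$ is admissible at $1$, and that both hooks of length one there have nonzero coordinate. If $e_0(A)=e$ and $e_\infty(A)=2-e$, then $e\le3$.
\end{lemma}

\begin{proof}
View $V$ as a space of polynomials. The polar part of $A$ at $1$ is $v\otimes\omega+\tilde v\otimes\tilde\omega$, where $v,\tilde v\in V$ vanish to orders $r,r+2$ and $\omega,\tilde\omega$ have poles of orders $r,r+2$. The functions
$$f(b)=\Res_1y^b\omega,\qquad\tilde f(b)=\Res_1y^b\tilde\omega$$
are polynomials in $b$ of degrees $r-1$ and $r+1$. By admissibility, the functionals $x^b\mapsto f(b)$ and $x^b\mapsto\tilde f(b)$ annihilate $V$.

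Put $j=e-1$. By the hypotheses on levels, the coefficient of $x^a$ in $y^{a-j}A$ has no residue at $y=0$ or $y=\infty$. So it has none at $y=1$:
\begin{equation}\label{eq:diagonal}
([x^a]v)\,f(a-j)+([x^a]\tilde v)\,\tilde f(a-j)=0\qquad\text{for all }a.
\end{equation}

Let $a_0<\dots<a_r$ be the orders of $V$ at $0$, and let $b_0<\dots<b_r$ be its degrees. Then $a_i\le b_i$, and $\sum(b_i-a_i)=3$ by Fact~\ref{fact:eh}. Merge overlapping intervals $[a_i,b_i]$ into \emph{blocks}. Whenever $b_i<a_{i+1}$, the space $V$ is the direct sum of its elements of degree at most $b_i$ and its elements of order at least $a_{i+1}$. Hence $V=\bigoplus V_I$, where $V_I$ is supported on the block $I$. Two intervals share at most one integer, since otherwise both would have length at least $2$. Therefore $\sum(|I|-1)=3$, and the blocks with more than one element have sizes $(2,2,2)$, $(2,3)$ or $(4)$.

Over these larger blocks, put $l=\sum\dim V_I$ and $k=\sum(|I|-\dim V_I)$. The union $U$ of all blocks has $r+1+k$ elements. A polynomial supported on $U$ has order exactly $i$ at $1$ if and only if its coefficients have the form $G(a)/\prod_{a'\in U\setminus\{a\}}(a-a')$ with $\deg G=|U|-1-i$. So $v$ and $\tilde v$ correspond to polynomials $G$ and $\tilde G$ of degrees $k$ and $k-2$.

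By \eqref{eq:diagonal}, the polynomial $G(a)f(a-j)+\tilde G(a)\tilde f(a-j)$ vanishes on $U$. Its degree is less than $|U|$, so it is zero. Both $f$ and $\tilde f$ vanish at the $r+1-l$ singleton blocks. Cancel these factors, so that $f$ and $\tilde f$ now have degrees $l-2$ and $l$. In particular $k,l\ge2$, and
\begin{equation}\label{eq:translate}
(G/\tilde G)(a)=-(\tilde f/f)(a-j).
\end{equation}

Put $W_G(h)=G(h)\tilde G(h+1)-G(h+1)\tilde G(h)$, and define $W_f$ likewise. Their degrees are $2k-3$ and $2l-3$. A common root of a pair gives two consecutive roots of the corresponding $W$. Suppose $h$ and $h+1$ lie in one block. Then $W_G(h)=0$ if the coefficients of $x^h$ and $x^{h+1}$ are linearly dependent on $V$. Also $W_f(h)=0$ if $V$ contains a nonzero combination of $x^h$ and $x^{h+1}$.

\emph{Sizes $(2,2,2)$.} Both $W_G$ and $W_f$ are cubics, whose roots are the left endpoints of the blocks. No two of these are consecutive, so both pairs are coprime. By \eqref{eq:translate}, $W_G(h)$ is proportional to $W_f(h-j)$. Hence $j=0$.

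\emph{Sizes $(2,3)$.} Let the blocks be $\{h,h+1\}$ and $\{h',h'+1,h'+2\}$. One of $W_G,W_f$ is linear with root $h$. The other is cubic with roots $h,h',h'+1$. By \eqref{eq:translate}, the pair of higher degree has a common linear factor. Cancelling it removes the only two consecutive roots, $h'$ and $h'+1$. The remaining root is $h$, so again $j=0$.

\emph{Size $(4)$.} Let the block be $\{h,\dots,h+3\}$. Here $k=l=2$, and $V$ contains a nonzero element supported on $\{h,h+1\}$ or on $\{h+2,h+3\}$. The roots of the linear polynomials $W_G$ and $W_f$ are then $h$ and $h+2$, in some order. So $j=\pm2$.

In all cases $e=j+1\le3$.
\end{proof}

\begin{lemma}\label{lem:remove}
Let $X$ be a datum of genus zero with $m\ge3$ and $e\ge4$, and suppose $p_m$ has type $(2,1)$. There is a datum $X'$ of genus zero, with $m-1$ points $p_i$, such that $e'\ge e-2$ and
$$t'+w'+2e'\ge t+w+2e.$$
\end{lemma}

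\begin{proof}
Apply Proposition~\ref{prop:specialize} in case (b), and identify $(q,p_m,q')$ with $(0,1,\infty)$ on $E$. We have $t'\ge t$. Fact~\ref{fact:eh} and Proposition~\ref{prop:specialize}(3) give $w'\ge w+3$. If equality holds, then $V_E$ has type $(2,1)$ at $1$ and is unramified outside $\{0,1,\infty\}$.

The polar part of $A$ at $p_m$ has rank at most $2$, so the same is true of $A_E$. By Lemmas~\ref{lem:leading}(3) and \ref{lem:poles}, $\sym(A_E)$ has a pole of order at most $2$ at $1$. It has degree $-2n$, where $n$ is the order of $A_E$. Lemma~\ref{lem:leading}(2) now gives $e_0(A_E)+e_\infty(A_E)\le2$, and so
$$e'\ge-e_\infty(A_E)\ge e_0(A_E)-2\ge e-2.$$
The desired inequality follows unless $w'=w+3$ and $e'=e-2$. In that case the pole at $1$ has order exactly $2$, so both hooks of length one have nonzero coordinate. Lemma~\ref{lem:threepoint} then gives $e\le3$, contrary to hypothesis.
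\end{proof}

\subsection{Genus zero}

\begin{prop}\label{prop:zero}
Every datum of genus zero with $e\ge2$ satisfies
$$t+w+2e\le(r+1)(d-r).$$
\end{prop}

\begin{proof}
By Lemma~\ref{lem:remove} and induction on $m$, we may assume either that $e\le3$ or that at most two of the $p_i$ have type $(2,1)$.

Fix the marked curve and $V$. Let $\cA$ be the vector space consisting of $0$ and all tensors that satisfy Definition~\ref{def:datum}(2) and have level at least $e$ at $q$. Let $B\in\cA$ be nonzero, of order $n$. The section $\sym(B)$ has degree $-2n$, has order at least $e-n$ at $q$, and is regular away from the marked points. So the orders $P_i$ of its poles at the $p_i$ satisfy
\begin{equation}\label{eq:polecount}
\sum P_i\ge e+n\ge e+3.
\end{equation}

Discard the points $p_i$ of weight at most $1$; by Lemma~\ref{lem:poles}, no element of $\cA$ has a pole there. Let $W$ be the number of hooks at the remaining $p_i$. By \eqref{eq:polecount}, the hook coordinates embed $\cA$ in $\CC^W$. Put $W'=W-\dim\cA+1$. Fact~\ref{fact:eh} bounds the number of parameters for $V$, and $\dim\cA-1$ bounds the number for $A$. Thus
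$$t\le(r+1)(d-r)-w-W+(\dim\cA-1)=(r+1)(d-r)-w-W'.$$
It remains to show that $2e\le W'$.

Given any set of $W'$ hooks, some nonzero $B\in\cA$ has all its other hook coordinates equal to zero. Lemma~\ref{lem:poles} and \eqref{eq:polecount} give $e+3\le W'$. This suffices if $e\le3$.

Otherwise we choose the set with more care. By Lemma~\ref{lem:hooks}, the hooks at each point can be listed so that adjacent ones have different lengths; in type $(2,1)$, use the order $1,3,1$. Concatenate these lists and take the first $W'$ hooks. If $W_i$ of them belong to $p_i$, then Lemma~\ref{lem:poles} gives $2P_i\le W_i+1$. By Lemma~\ref{lem:hooks} we even have $2P_i\le W_i$, except possibly at the points of type $(2,1)$ and at the one point whose list is cut. Hence $2(e+3)\le W'+3$, and so $2e\le W'$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{thm}\label{thm:tensors}
On a general marked curve, the set of $(L,V)\in G^r_d(C)$ that have a Petri tensor has dimension at most $\rho-g-5$.
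\end{thm}

\begin{proof}
A Petri tensor remains one when more points are marked, so we may assume $m\ge3$. Its poles have order at most $d$, so the existence of a Petri tensor is a constructible condition defined over $\QQ$. We may therefore take the marked curve to be generic.

Suppose the set is nonempty, of dimension $D$. Choose a point $(L,V)$ in it of transcendence degree $D$ over $\QQ(C)$, and a Petri tensor $A$ for it. Choose $q\in C$ generic over all of these. By Proposition~\ref{prop:order3} we obtain a datum $X$, and $t(X)\ge D$. Since $A$ is regular at $q$ and has order at least $3$, we have $e(X)\ge3$. Thus $\Phi(X)\ge D+6$.

Apply Proposition~\ref{prop:step} $g$ times, and then Proposition~\ref{prop:zero}. As $\chi\le1$, we get
$$D+6+(r+1)g\le(r+1)(d-r)+1.$$
That is, $D\le(r+1)(d-r-g)-5=\rho-g-5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The variety $G^r_d(C)$ is smooth by \cite{gieseker}. Combine Proposition~\ref{prop:criterion} with Theorem~\ref{thm:tensors}.
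\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:petri}]
We may assume that $V=H^0(L)$ is nonzero. Put $r=\dim V-1$, so that $d\le g+r$. A nonzero element of $H^0(L(-ap_i))\otimes H^0(K_C\otimes L^{-1}(ap_i))$ has positive level at every point. Its only pole is at $p_i$, so the residue theorem shows that it is admissible at every marked point. Hence a nonzero element of the kernel would be a Petri tensor for $(L,V)$. By Theorem~\ref{thm:tensors}, applied to the finitely many possible values of $r$, there is none.
\end{proof}

\section{Singularities of pointed Brill--Noether varieties}\label{sec:consequences}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
Let $Y'$ be the inverse image of $Y$ in $\Fr$. As a scheme, it is also the inverse image of $X_1\times\dots\times X_m$ under \eqref{eq:frame}. That morphism is smooth by Theorem~\ref{thm:main}, which proves (1).

The remaining properties pass to products, and can be checked after pulling back along smooth surjections. So they follow from the corresponding facts about Schubert varieties in a Grassmannian. See \cite{brion} for (2) and \cite[\S2]{cop} for (3). For (4), observe that if the equality in (3) fails at $j$, then the actual vanishing orders in positions $j-1$ and $j$ exceed the prescribed ones by at least $2$ and $1$, respectively.
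\end{proof}

Corollary~\ref{cor:local}(1) gives the further consequences drawn in \cite{kwy} and \cite[\S4]{cp}. For example, the multiplicity of $Y$ at a point is the product of the multiplicities of the $X_i$ at the corresponding points, and $Y$ is Gorenstein there if and only if every $X_i$ is. We also obtain a statement in all degrees.

\begin{cor}
Let $(C,p_1,\dots,p_m)$ be general, and let $r$ and $d$ be arbitrary. If $\sum_{i,j}(a^i_j-j)\le g+3$, then $Y$ is normal.
\end{cor}

\begin{proof}
By \cite[Theorem 4.5]{eh-lls}, $Y$ is empty or has the expected pure dimension, which is at least $\rho-g-3$. So $Y'$ is an inverse image, of the correct codimension, of a Cohen--Macaulay subvariety under a morphism of smooth varieties. Hence $Y$ is Cohen--Macaulay. By Theorem~\ref{thm:main}(2), the proof of Corollary~\ref{cor:local} applies outside a subset of codimension at least $2$ in $Y$. Serre's criterion finishes the proof.
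\end{proof}

\subsection{A question in higher degree}

When $d>g+r$, every $g^r_d$ is incomplete. Our argument bounds the locus where versality fails in this range, but does not in general show that it is empty.

\begin{question}
On a general marked curve, are the marked points versal at every point of $G^r_d(C)$ for all $d$?
\end{question}

For $g=0$ and $m=3$, this asks whether the Schubert cells of three flags osculating a rational normal curve always meet transversely. The answer is yes when their intersection is finite \cite{mtv}.

\end{document}
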